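\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\C}{{\mathbb{C}}}
\nc{\PP}{{\mathbb{P}}}
\nc{\QQ}{{\mathbb{Q}}}
\nc{\ZZ}{{\mathbb{Z}}}
\nc{\CA}{{\mathcal{A}}}
\nc{\D}{{\mathcal{D}}}
\nc{\CE}{{\mathcal{E}}}
\nc{\CG}{{\mathcal{G}}}
\nc{\CI}{{\mathcal{I}}}
\nc{\CJ}{{\mathcal{J}}}
\nc{\CN}{{\mathcal{N}}}
\nc{\CO}{{\mathcal{O}}}
\nc{\CP}{{\mathcal{P}}}
\nc{\CQ}{{\mathcal{Q}}}
\nc{\CR}{{\mathcal{R}}}
\nc{\CU}{{\mathcal{U}}}
\nc{\FF}{{\mathfrak{F}}}
\nc{\FG}{{\mathfrak{G}}}
\nc{\FM}{{\mathfrak{M}}}
\nc{\sS}{{\mathsf{S}}}
\nc{\sR}{{\mathsf{R}}}
\nc{\TE}{{\tilde{\CE}}}
\nc{\HE}{{\hat{\CE}}}
\nc{\TW}{{\tilde{W}}}
\nc{\lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\CHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\RCHom}{\mathsf{R}\mathcal{H}\mathit{om}}
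\DeclareMathOperator{\CExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Cl}{\mathsf{Cl}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Pf}{\mathsf{Pf}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Isom}{\mathsf{Isom}}
\nc{\Hilb}{{\mathsf{Hilb}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Derived categories of $V_{12}$ threefolds]
{Derived categories of $V_{12}$ Fano threefolds:\\
degenerations and families over $\ZZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In this paper a $V_{12}$ threefold is a normal projective Gorenstein threefold $X$ over an algebraically closed field whose anticanonical class is ample, generates $\Pic X$, and has degree~$12$. For smooth complex $X$, Kuznetsov \cite{K1} found a semiorthogonal decomposition
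\begin{equation}\label{old}
\D^b(X)=\langle\CU,\CO_X,\D^b(C)\rangle,
\end{equation}
where $\CU$ is a vector bundle of rank $5$ and $C$ is a curve of genus $7$. Here $X$ is a linear section of the spinor tenfold \cite{Mu1}, and $C$ is the orthogonal section studied in \cite{IM}. He later extended (\ref{old}) to all pairs of orthogonal sections of expected dimension \cite[\S6.2]{K2} and to smooth families \cite[Theorem 5.15]{K4}. Bayer, Kuznetsov and Macr\`\i\ \cite{BKM} proved that factorial terminal $V_{12}$ threefolds are linear sections too, and left the nonfactorial case open. These results are confined to characteristic zero and to sections of the spinor tenfold. We remove both restrictions.

For this we need a second class of threefolds, which we call {\em threefolds of Segre type}. They have codimension $2$ in the cone over $\PP^1\times\PP^3$ and a nonfactorial node at the vertex. Each is given by a $2\times3$ matrix on $\PP^3$, whose transpose defines a {\em dual curve} $C$ of arithmetic genus~$7$. If $C$ is smooth, the node is the only singularity and we call $X$ {\em special}.

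Our first result describes the derived category of {\em every} terminal $V_{12}$ threefold over $\C$ (theorem~\ref{terminal}). Either $X$ is a section of the spinor tenfold and (\ref{old}) holds, or $X$ is of Segre type and
$$
\D^b(X)=\langle\CU,\CO_X,\CP,\D^b(C)\rangle,
$$
where $\CP$ is generated by one reflexive sheaf of rank $1$. In both cases $C$ is a reduced curve with planar singularities.

The main result is theorem~\ref{main}. Let $B$ be {\em any}\/ noetherian scheme and $X\to B$ a flat proper family of smooth or special $V_{12}$ threefolds. Then there are a canonical smooth curve $C\to B$ of genus $7$ and a $B$-linear semiorthogonal decomposition
\begin{equation}\label{new}
\D^b(X)=\langle\CU\otimes\D^b(B),\ \CO_X\otimes\D^b(B),\ \CP,\ \D^b(C)\rangle.
\end{equation}
The component $\CP$ is supported over the discriminant $B_0\subset B$. So it vanishes for smooth families, and (\ref{old}) holds for smooth threefolds over every field, including characteristic $2$. If $B_0$ is a Cartier divisor, as it is in any versal family, then $\CP\cong\D^b(B_0,\beta)$ for a $2$-torsion Brauer class $\beta$.

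Special threefolds over $\C$ are not new. Mukai indicated their relation to tetragonal curves in \cite[\S8]{Mu3}, and they occur in the classification \cite{KP}. The component $\CP$ is an instance of the categorical absorption of Kuznetsov and Shinder \cite{KS1,KS2}, from whom we borrow the use of a small resolution. For a one-parameter smoothing with regular total space their theory splits off an exceptional object with smooth and proper complement. Decomposition (\ref{new}) computes such a complement.

The proof in \cite{K1} restricts objects to $K3$ sections and relies on Bott's theorem and on the moduli spaces of \cite{IM}. We argue with supports instead. For the kernel functor $\Phi:\D^b(C)\to\D^b(X)$ we show that $\Phi^!\Phi(\CO_y)$ is supported at $y$ and has one-dimensional cohomology, which gives full faithfulness. To prove generation we build from $\CU$, $\CO_X$ and the image of $\Phi$ a nonzero object supported at any given point of $X$. This works for sections of the spinor tenfold with any singularities and in any characteristic. By a recent theorem of Kanemitsu and Tanaka \cite{KT} it covers all smooth $V_{12}$ threefolds. Threefolds of Segre type are treated by mutations. The two kinds of dual curves are then joined in one moduli space of bundles, constructed as in \cite{K4}. We do not treat families whose dual curves are singular.

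As an application we prove that $X\mapsto C$ is an isomorphism of stacks over $\ZZ$, from smooth or special $V_{12}$ threefolds to smooth curves of genus $7$ without $g^2_6$ (theorem~\ref{moduli}). Its restriction to smooth threefolds over $\QQ$, which correspond to curves without $g^1_4$, is a theorem of Ito, Kanemitsu, Takamatsu and Tanaka \cite{IKTT} refining the work of Mukai.

Here is the plan. Section 2 introduces the two types of threefolds and section 3 the kernels. Section 4 contains the vanishing results, and section 5 the decompositions over a field. Terminal threefolds are classified in section 6. Families are the subject of section 7, and the moduli stack of section 8.

\section{Preliminaries}

In sections 2--5 the field $k$ is algebraically closed of any characteristic. Pullbacks and pushforwards are derived.

Let $V=k^{10}$ carry a nondegenerate quadratic form $Q$, whose polar form identifies $V$ with $V^*$. Let $\Sigma_\pm\subset\PP(\sS_\pm)=\PP^{15}$ be the two families of isotropic $5$-dimensional subspaces, with tautological bundles $\CU_\pm$. We use the following standard facts, see \cite[\S\S1--2]{Mu2}. The spaces $\sS_\pm$ are mutually dual. The tenfold $\Sigma_\pm$ is arithmetically Cohen--Macaulay of degree $12$, its canonical bundle is $\CO(-8)$, and $\det\CU_\pm^*=\CO(2)$. Its ideal is generated by a space of quadrics isomorphic to $V$, and $\CU_\pm$ is the kernel of the surjection $V\otimes\CO\to\CN^*(2)$ to the twisted conormal bundle.

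For a subspace $A\subset\sS_+$ of dimension $9$ put
\begin{equation}\label{spin}
X=\Sigma_+\cap\PP(A),\qquad C=\Sigma_-\cap\PP(A^\perp).
\end{equation}
If $\dim X=3$ and $\dim C=1$, we say that $X$ is {\em of spinor type}, with {\em dual curve} $C$. Then $\omega_X=\CO(-1)$ and $\omega_C=\CO(1)$.

\begin{theorem}\label{mukai}
$(i)$ {\rm(\cite{Mu1,BKM} in characteristic $0$, \cite[Theorem 1.2]{KT} otherwise.)} Every smooth $V_{12}$ threefold is isomorphic to some $\Sigma_+\cap\PP(A)$.

\noindent$(ii)$ {\rm(\cite{Mu2}.)} A smooth curve of genus $7$ is a transverse linear section of $\Sigma_\pm$ if and only if it has no $g^1_4$.
\end{theorem}

Let $\CQ\subset\Sigma_+\times\Sigma_-$ be the divisor $\langle x,y\rangle=0$, and put $d(x,y)=\dim(\CU_{+x}\cap\CU_{-y})\in\{0,2,4\}$.

\begin{lemma}\label{local}
Near a point with $d(x,y)=d$ the natural map $\CU_-\to\CU_+^*$ is the direct sum of an isomorphism and an alternating $d\times d$ matrix $a$, and $\CQ=\{\Pf a=0\}$. The entries of $a$ above the diagonal are part of a coordinate system along $\Sigma_+$.
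\end{lemma}
\begin{proof}
By homogeneity we may fix $y$. Choose a hyperbolic basis with $\CU_{+x}=\langle e_1,\dots,e_5\rangle$ and $\CU_{-y}=\langle e_1,\dots,e_d,f_{d+1},\dots,f_5\rangle$. Subspaces near $x$ are spanned by the vectors $e_i+\sum a_{ij}f_j$ with $(a_{ij})$ alternating. Their spinor coordinates are the principal Pfaffians, and $y$ is the one indexed by $\{1,\dots,d\}$. Pairing these vectors with the basis of $\CU_{-y}$ gives the claim.
\end{proof}

Now let $W\subset\PP^8$ be the cone over $\PP^1\times\PP^3$ with vertex $o$. It is resolved by the bundle $\sigma:\TW=\PP(\CO\oplus\CO(-1)^{\oplus2})\to\PP^3$. Denote by $H$ and $h$ the hyperplane classes of $\PP^8$ and $\PP^3$, and put $R=H-h$. Let $w_1,\dots,w_4$ be coordinates on $\PP^3$, and $z\in H^0(\CO(H))$, $s_1,s_2\in H^0(\CO(R))$ the fibre coordinates. Then $z$ and $m_{aj}=s_aw_j$ are coordinates on $\PP^8$. Take a matrix
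$$
\phi=\begin{pmatrix}w_1&q_{11}&q_{12}\\ w_2&q_{21}&q_{22}\end{pmatrix}
$$
with quadratic forms $q_{ia}(w)$, put $f_i=zw_i+s_1q_{i1}+s_2q_{i2}\in H^0(\CO(H+h))$, and define
\begin{equation}\label{segre}
Y=\{f_1=f_2=0\}\subset\TW,\qquad C=\{(\mu,w)\mid\mu\,\phi(w)=0\}\subset\PP^1\times\PP^3.
\end{equation}
Let $X\subset W$ be cut out by the four quadrics $s_af_i$. If $\dim Y=3$ and $\dim C=1$, we say that $X$ is {\em of Segre type}, with {\em dual curve} $C$. If moreover $C$ is smooth, $X$ is {\em special}. The curve $C$ is a complete intersection of divisors of bidegrees $(1,1)$, $(1,2)$, $(1,2)$. So it is connected, the line bundles $\xi=\CO_C(1,0)$ and $\eta=\CO_C(0,1)$ have degrees $4$ and $8$, and $\omega_C=\xi\eta$.

\begin{lemma}\label{node}
Let $X$ be of Segre type.

\noindent$(i)$ The point $o$ is a node of $X$. The map $\pi:Y\to X$ is an isomorphism over $X\setminus o$ and contracts to $o$ a curve $\ell\cong\PP^1$ with normal bundle $\CO(-1)^{\oplus2}$ and $R\cdot\ell=-1$. We have $\omega_X=\CO(-H)$, $\omega_Y=\pi^*\omega_X$, $\pi_*\CO_Y=\CO_X$.

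\noindent$(ii)$ For $n\ge0$ the sheaf $\CO_X(n)$ has no higher cohomology and its sections come from $\PP^8$. The space $H^0(\CI_X(2))$ has dimension $10$.

\noindent$(iii)$ The object $\sigma_*\CO_Y(R)$ is the cone of a map $\CO(-2)^{\oplus2}\to\CO(-1)\oplus\CO^{\oplus2}$. In particular, $H^\bullet(Y,\CO(R-h))=0$ and $H^\bullet(Y,\CO(R))=k^2$.
\end{lemma}
\begin{proof}
The fibre $\ell$ is the scheme $\{s_1=s_2=0\}\subset Y$. There $z\ne0$, so $\ell$ is the line $w_1=w_2=0$, and $Y$ is smooth along it. As $H\cdot\ell=0$ and $h\cdot\ell=1$, we get $R\cdot\ell=-1$ and the normal bundle. Near $o$ the four quadrics have linear parts $m_{ai}$, $i=1,2$, so they define a smooth fourfold in $\PP^8$. In it $X$ is a three-dimensional closed subscheme of the integral germ $m_{13}m_{24}=m_{14}m_{23}$, hence equals it. The rest of $(i)$ follows by adjunction and the theorem on formal functions. Parts $(ii)$ and $(iii)$ follow by applying $\sigma_*$ to twists of the resolution $0\to\CO(-2H-2h)\to\CO(-H-h)^{\oplus2}\to\CO_\TW\to\CO_Y\to0$.
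\end{proof}

We put $\CR=\pi_*\CO_Y(R)$. This is a reflexive sheaf of rank $1$. Near $o$ it is the cokernel of a $2\times2$ matrix of coordinates whose determinant is the equation of the node.

\begin{lemma}\label{sing}
Let $Z=X$ in $(\ref{spin})$, or $Z=Y$ in $(\ref{segre})$, with no assumption on dimensions. Then $Z$ is a smooth threefold if and only if $C$ is a smooth curve. If $Z$ is a threefold with isolated hypersurface singularities, then $C$ is a reduced curve with planar singularities.
\end{lemma}
\begin{proof}
In case (\ref{spin}) call a pair $(x,y)\in Z\times C$ critical if $d(x,y)=4$. By lemma~\ref{local} the hyperplanes $y\in\Sigma_-$ with $d(x,y)=4$ are tangent to $\Sigma_+$ at $x$. They form a closed fourfold, so they fill the whole $\PP^4$ of tangent hyperplanes. In case (\ref{segre}) call $x=(w,v)$, $y=(\mu,w)$ critical if $\mu\,d\phi(w)\,v=0$, where $v=(z,s_1,s_2)^T$.

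In both cases the points critical with $x$ are the linear combinations of the equations of $Z$ whose differential at $x$ vanishes. They form a projective space of dimension $\dim T_xZ-4$. Symmetrically, the points critical with $y$ form a projective space of dimension $\dim T_yC-2$. Thus both smoothness conditions say that there are no critical pairs. Under the last assumption there are finitely many. Then $\dim T_yC\le2$, with equality at finitely many points only.
\end{proof}

The next lemma is essentially contained in \cite{S} and \cite{Mu2}. We include a proof valid in all characteristics.

\begin{lemma}\label{tetra}
The dual curves of special threefolds are exactly the smooth curves of genus $7$ with a $g^1_4$ and no $g^2_6$. For such a curve $\xi$ is the only $g^1_4$, the bundle $\eta$ embeds $C$ in $\PP^3$, the image lies on no quadric, and $Y$ is the blowup of $\PP^3$ along it. If $D$ is the exceptional divisor, then $R=3h-D$.
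\end{lemma}
\begin{proof}
Let $X$ be special. As $C$ contains no line, $\phi$ is nowhere zero. So $C$ maps isomorphically to the degeneracy scheme of $\phi$, we have the Hilbert--Burch resolution
\begin{equation}\label{hb}
0\to\CO(-5)^{\oplus2}\to\CO(-4)\oplus\CO(-3)^{\oplus2}\to\CI_C\to0,
\end{equation}
and $Y$ is the blowup, with $s_1,s_2$ corresponding to the cubics. Suppose that $L$ is a $g^2_6$; then so is $L'=\omega_CL^{-1}$. Since $\eta$ is very ample and $h^0(\eta)=4$, the bundles $\eta L^{-1}=L'\xi^{-1}$ and $\eta L'^{-1}=L\xi^{-1}$ of degree $2$ have no sections. Then $h^0(L\xi)=4$ by Riemann--Roch, while $h^0(L\xi)\ge6$ by the base point free pencil trick. So there is no $g^2_6$.

Conversely, let $C$ have no $g^2_6$ and let $\xi$ be a $g^1_4$. Then $C$ has no $g^1_3$, the pencil $\xi$ is complete and base point free, and $\eta=\omega_C\xi^{-1}$ embeds $C$ in $\PP^3$. Smooth curves of degree $8$ on a quadric have genus $0$, $5$, $8$ or $9$. So $C$ lies on no quadric, and $H^\bullet(\CI_C(2))=0$ because $h^0(\eta^2)=10$. A general plane section consists of $8$ points. They lie on no conic since $H^1(\CI_C(1))=0$, and no five are collinear since there is no $g^1_3$. Hence they impose independent conditions on cubics \cite[Proposition 1]{EGH}, and $H^1(\CI_C(3))=0$. Thus $\CI_C$ is $4$-regular and $C$ is arithmetically Cohen--Macaulay, with Hilbert series $(1-2t^3-t^4+2t^5)/(1-t)^4$. The two cubics through $C$ are coprime, so they have no linear syzygy and the minimal resolution is (\ref{hb}). For the same reason its two linear entries are independent. This gives $\phi$.

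If $\xi'\ne\xi$ is another $g^1_4$, the pencil trick gives $h^0(\xi\xi')\ge4$, so $h^0(\eta\xi'^{-1})\ge2$. Then $\eta$ is a product of two pencils and $C$ lies on a quadric, which is false.
\end{proof}

\begin{corollary}\label{special}
A special $X$ is a $V_{12}$ threefold, and it determines $\CR$ up to isomorphism. For special $X$, $X'$ we have $\Isom(X,X')=\Isom(C,C')$ as sets.
\end{corollary}
\begin{proof}
We have $\Cl X=\ZZ H\oplus\ZZ R$, and only multiples of $H$ have degree $0$ on $\ell$. Since $H^3=12$, $H^2R=4$, $HR^2=0$, the class $R$ is the only one of degree $4$ and square $0$ on a hyperplane section. So $X$ determines $R$ and $h$, hence the graph $Y$ of $|h|$ and the curve $C\subset\PP^3$. By lemma~\ref{tetra} the curve $C$ determines $Y$, whose anticanonical image is $X$.
\end{proof}

A threefold $X\subset\PP^8$ of either type is a local complete intersection cut out by ten quadrics. So it carries the vector bundle of rank $5$
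\begin{equation}\label{defu}
\CU=\Ker\big(H^0(\CI_X(2))\otimes\CO_X\to\CN^*_{X/\PP^8}(2)\big).
\end{equation}
For spinor type this is the restriction of $\CU_+$. For Segre type we write $\Omega^i$ for $\sigma^*\Omega^i_{\PP^3}$.

\begin{lemma}\label{ext}
If $X$ is of Segre type, there is an exact sequence
$$0\to\Omega^2(2h)\to\pi^*\CU\to\CO(-R)^{\oplus2}\to0.$$
\end{lemma}
\begin{proof}
On $Y\setminus\ell$ the conormal sequence of $X\subset W\subset\PP^8$ reads $0\to\Omega^1(2h)\to\CN^*(2H)\to\CO(R)^{\oplus2}\to0$. The six quadrics through $W$ generate the first term with kernel $\Omega^2(2h)$, and the other four generate the last with kernel $\CO(-R)^{\oplus2}$. This gives the sequence away from $\ell$. But $\Omega^2(2h)$ is a subbundle of $H^0(\CI_X(2))\otimes\CO$ on the whole of $Y$, hence of $\pi^*\CU$. The quotient is a vector bundle that agrees with $\CO(-R)^{\oplus2}$ outside codimension $2$.
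\end{proof}

\section{The universal bundles}

We denote by $p$ and $q$ the projections of $X\times C$ or $Y\times C$ to the first and the second factor. The restrictions of a sheaf $\CE$ to their fibres are written $\CE_x$ and $\CE_y$.

As in \cite{K1}, consider the sheaf $\TE=(V\otimes\CO)/(\CU_++\CU_-)$ on $\Sigma_+\times\Sigma_-$. It has resolutions
\begin{equation}\label{res}
0\to\CU_-\to\CU_+^*\to\TE\to0,\qquad 0\to\CU_+\to\CU_-^*\to\TE\to0.
\end{equation}
For $X$ of spinor type let $\CE$ be the underived restriction of $\TE$ to $X\times C$.

\begin{lemma}\label{kernel}
The sheaf $\CE$ is flat over $X$ and over $C$, and is a bundle of rank $2$ if $X$ is smooth. We have $\CE^*\cong\CE(-1,-1)$, $\CE_x^*\cong\CE_x(-1)$, $\CE_y^*\cong\CE_y(-1)$. The functor $\Phi=p_*(\CE\lotimes q^*(-)):\D^b(C)\to\D^b(X)$ has the right and left adjoints
$$
\Phi^!F=q_*(\CE^*\lotimes p^*F)\otimes\omega_C[1],\qquad
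\Phi^*F=q_*(\CE^*\lotimes p^*(F\otimes\omega_X))[3].
$$
\end{lemma}
\begin{proof}
By lemma~\ref{local}, $\TE$ is a sheaf on $\CQ$, locally free of rank $2$ where $d=2$. For smooth $X$ we have $d=2$ on $X\times C$ by the proof of lemma~\ref{sing}. The two resolutions (\ref{res}) are dual to each other, so $\CHom(\TE,\CO_\CQ)\cong\TE(-1,-1)$.

Locally on $\CQ$ the sheaf $\TE$ is a cokernel in the exact $2$-periodic complex of free modules formed by $a$ and its Pfaffian adjoint. Each of $X\times C$, $X\times y$, $x\times C$ is locally cut out by a regular sequence beginning with the equation of $\CQ$. So this complex and its dual stay exact on all three. This gives the formulas for the duals, and shows that the cokernels of the differentials on $X\times C$ are flat over both factors. Hence both complexes stay exact after tensoring with a sheaf $G$ pulled back from either factor. So $\RCHom(\CE,G)=\CE^*\otimes G$ and $\RCHom(\CE^*,G)=\CE\otimes G$, and Grothendieck duality gives the adjoints.
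\end{proof}

Now let $X$ be special. Embed $D$ in $Y\times C$ as the graph of $D\to C$, and let $\CJ$ be its ideal. By lemma~\ref{tetra}, $H^0(\eta^2)$ is the space of quadrics on $\PP^3$.

\begin{lemma}\label{hate}
There is a vector bundle $\HE$ on $Y\times C$ with an exact sequence
\begin{equation}\label{serre}
0\to\CO(R)\boxtimes\xi\to\HE\to\CJ\otimes(\CO(h)\boxtimes\eta)\to0.
\end{equation}
For $x\notin D$ the class of $0\to\xi\to\HE_x\to\eta\to0$ in $\Ext^1(\eta,\xi)=H^0(\eta^2)^*$ is the evaluation at $\sigma(x)$, up to a nonzero scalar. For $x\in D$ over $y\in C$ we have $0\to\xi(y)\to\HE_x\to\eta(-y)\to0$.
\end{lemma}
\begin{proof}
The bundle $M=\CO(R-h)\boxtimes\xi\eta^{-1}$ is acyclic by lemma~\ref{node}. Its restriction to the graph is $\CO_D(-D)\otimes\omega_C$, the determinant of the conormal bundle. Hence $\Ext^1(\CJ,M)=H^0(\CO_D)=k$, and by Serre's construction the nonzero class gives a vector bundle. The first map in (\ref{serre}) vanishes exactly on the graph, which gives the last claim. By duality for $p$,
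$$
\Ext^1(\CJ,M)=\Hom(p_*(\CJ\otimes\eta^2),\CO(2h-D)),\quad
p_*(\CJ\otimes\eta^2)=\Ker(H^0(\eta^2)\otimes\CO_Y\to\CO_D(2h)).
$$
Evaluation of quadrics is a nonzero element of this one-dimensional space.
\end{proof}

\section{Cohomological computations}

Bott's theorem is not available in positive characteristic, so we compute by hand.

\begin{lemma}\label{bott}
On $\Sigma=\Sigma_\pm$, with $\CU=\CU_\pm$, the following holds.

\noindent$(i)$ For $1\le j\le7$ the twists by $\CO(-j)$ of $\CO$, $\CU$, $\CU^*$, $\CU\otimes\CU^*$, $\CU^*\otimes\CU^*$ are acyclic.

\noindent$(ii)$ $H^\bullet(\CU)=0$, $H^\bullet(\CU^*)=V$, $H^\bullet(\CU\otimes\CU^*)=k$, and $H^\bullet(\CU^*\otimes\CU^*)=(V\otimes V)/k\kappa$, where $\kappa$ is the polar form of $Q$.

\noindent$(iii)$ For $j\ge1$ the bundles $\CU(j)$ and $\CU\otimes\CU^*(j)$ have no higher cohomology.
\end{lemma}
\begin{proof}
Let $\Sigma_n$ be the analogous variety for $k^{2n}$, so that $\Sigma_3=\PP^3$, $\Sigma_4$ is a quadric of dimension $6$, and $\Sigma_5=\Sigma$. Its canonical bundle is $\CO(2-2n)$, and $\CO(-j)$ is acyclic for $1\le j\le2n-3$. Let $L\subset\CU$ be the tautological line bundle on $\PP(\CU)$. This variety is fibred over the quadric in $\PP^{2n-1}$ with fibres $\Sigma_{n-1}$, on which $\CU/L$ is the tautological bundle. We use
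$$H^\bullet(\Sigma_n,F\otimes\CU^*)=H^\bullet(\PP(\CU),F\otimes L^*)$$
and the sequence $0\to\CU\to k^{2n}\otimes\CO\to\CU^*\to0$.

Let $n=4$ or $5$. Taking $F=\CO$ gives $H^\bullet(\CU^*)=k^{2n}$ and $H^\bullet(\CU)=0$. Taking $F=\CO(-j)$ shows that $\CU^*(-j)$ and $\CU(-j)$ are acyclic for $1\le j\le2n-5$, and by Serre duality for $1\le j\le2n-3$. Now let $n=5$. The bundle $\CU\otimes L^*$ is an extension of $(\CU/L)\otimes L^*$ by $\CO$. By the case $n=4$ we get $H^\bullet(\CU\otimes\CU^*(-j))=H^\bullet(\CO(-j))$ for $0\le j\le5$. Serre duality and the tautological sequence give the rest of $(i)$ and $(ii)$.

On the variety of hyperplanes $\CU_4\subset\CU$ the line bundle $(\CU/\CU_4)(1)$ is the pullback of $\CO(1)$ from $\Sigma_\mp$. So for $j\ge1$ the bundles $\CU(j)$ and $(\CU/L)\otimes L^*(j)$ are pushforwards of globally generated line bundles on flag varieties. Kempf's vanishing theorem gives $(iii)$.
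\end{proof}

\begin{lemma}\label{coh}
Let $X$ be of spinor type.

\noindent$(i)$ The pair $(\CU,\CO_X)$ is exceptional.

\noindent$(ii)$ $\CE_y(-1)$, $\CE_y\otimes\CU(-1)$ and $\CE_y\otimes\CU^*(-1)$ are acyclic, and $H^\bullet(X,\CE_y\otimes\CU)=k$.

\noindent$(iii)$ If $y\ne y'$ then $H^\bullet(X,\CE_y\lotimes\CE_{y'}(-1))=0$.

\noindent$(iv)$ If $x\ne x'$ then multiplication of sections gives $(\CU_x^*\otimes\CU_{x'}^*)/k\kappa\cong H^\bullet(C,\CE_x\lotimes\CE_{x'})$.

\noindent$(v)$ There is a distinguished triangle $\CU^*\to\Phi(\CO_C)\to\CU(1)[-1]$.
\end{lemma}
\begin{proof}
Each part follows from a Koszul resolution, (\ref{res}) and lemma~\ref{bott}. For $(i)$ we use the seven equations of $X$. One of them can be taken to be $y$, so $\CE_y$ is resolved on $\Sigma_+$ by sums of $\TE_y(-i)$, $0\le i\le6$. This gives $(ii)$. Two of them can be taken to be $y$ and $y'$, so $\CE_y\lotimes\CE_{y'}$ is resolved by sums of $\TE_y\lotimes\TE_{y'}(-i)$, $0\le i\le5$. This gives $(iii)$.

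In $(iv)$ the terms on $\Sigma_-$ are sums of $\TE_x\lotimes\TE_{x'}(-i)$, $0\le i\le7$, and only $i=0$ contributes. Its cohomology is that of the complex $\{\CU_x\to V\}\otimes\{\CU_{x'}\to V\}$ divided by $k\kappa$. The image of $\kappa$ in $\CU_x^*\otimes\CU_{x'}^*$ is nonzero as $\CU_x\ne\CU_{x'}$, so $(iv)$ follows.

Finally, $X\times C$ is the zero locus in $\CQ\cap(X\times\Sigma_-)$ of a regular section of the bundle $(A/\CO(-1))^*\boxtimes\CO(1)$ of rank $8$. By the second resolution in (\ref{res}), the pushforward of $\TE(0,-i)$ to $X$ is $\CU^*$ for $i=0$, zero for $1\le i\le7$, and $\CU[-9]$ for $i=8$. Since $\det(A/\CO(-1))=\CO(1)$, we get $(v)$.
\end{proof}

The last two lemmas are needed only in section 8.

\begin{lemma}\label{homs}
If $X$ is smooth, then $\Hom(\CE_{x'},\CE_x)=0$ for $x'\ne x$. If $X$ is special, then $\Hom(\HE_{x'},\HE_x)=0$ for general $x\in Y$ and all $x'\ne x$.
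\end{lemma}
\begin{proof}
The first space is dual to $H^1(\CE_x\otimes\CE_{x'})$, which is zero by lemma~\ref{coh}. Let $X$ be special and denote by $e_x$ the evaluation of quadrics at $\sigma(x)$. As $C$ lies on no quadric, $h^0(\eta\xi^{-1})\le1$. A nonzero map $t:\xi\to\eta$ lifts to $\HE_x$ only if $e_x$ vanishes on $tH^0(\omega_C)$. So $\Hom(\xi,\HE_x)=k$ for general $x$.

Take a nonzero $g:\HE_{x'}\to\HE_x$. If $g$ is nonzero on $\xi$, then $\xi\to\HE_{x'}$ has no zeros, so $x'\notin D$. Then $g$ is a morphism of extensions, $e_{x'}$ is proportional to $e_x$, and $x'=x$. Otherwise $g$ yields a nonzero map $\eta(-y)\to\HE_x$ for some $y\in C$. For degree reasons it lifts the inclusion $\eta(-y)\subset\eta$, up to a scalar. Then $e_x$ vanishes on all quadrics through $y$, which is impossible for $x\notin D$.
\end{proof}

\begin{lemma}\label{simple}
Let $Z\subset\Sigma_\pm$ be a smooth transverse linear section of positive dimension. An endomorphism of $V$ preserving all $\CU_z$, $z\in Z$, is a scalar. A quadratic form vanishing on all of them is a multiple of $Q$.
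\end{lemma}
\begin{proof}
We may assume that $Z$ is a curve. By lemma~\ref{bott} and Serre duality, $H^i(\Sigma,\CU\otimes\CU^*(-i))=0$ for $1\le i\le9$. So $\CU_{|Z}$ is simple. The subspaces $\CU_z$ span $V$, since a nonzero vector orthogonal to all of them would lie in all of them and give a trivial summand of $\CU_{|Z}$. The first claim follows. If $Q'$ vanishes on all $\CU_z$, its polar form is an endomorphism of $V$ preserving them. So some $Q'-cQ$ has zero polar form. It is then additive, and vanishes on a spanning set.
\end{proof}

\section{Derived categories}

In characteristic zero the next theorem is in \cite{K1,K2}.

\begin{theorem}\label{sodspin}
If $X$ is of spinor type, then $\Phi$ is fully faithful and
$$\D^b(X)=\langle\CU,\CO_X,\Phi(\D^b(C))\rangle.$$
\end{theorem}
\begin{proof}
By lemma~\ref{coh}$(iii)$ the object $\Phi^!\Phi(\CO_y)$ has zero derived fibres away from $y$. Its cohomology is $\RHom(\Phi(\CO_C),\CE_y)$, which equals $k$ by parts $(v)$ and $(ii)$. So this object is $\CO_y$. The unit $\CO_y\to\Phi^!\Phi(\CO_y)$ is nonzero, hence an isomorphism. By adjunction, for any $G$ the cone of $\Phi^*\Phi G\to G$ has no maps to shifts of the sheaves $\CO_y$, so it is zero. Thus $\Phi$ is fully faithful. By part $(ii)$ all fibres of $\Phi^!\CO_X$ and $\Phi^!\CU$ vanish, which together with $(i)$ gives semiorthogonality. The three subcategories are admissible by Serre duality and lemma~\ref{kernel}. Let $\mathcal T$ be the subcategory they generate.

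Fix $x\in X$. The map $V\otimes V\otimes\CO\to q^*\CE_x\otimes\CE$ factors through $\CU_x^*\otimes p^*\CU^*$. It also factors through $\CU_-^*\otimes\CU_-^*$, so it kills $\kappa$. We get a morphism
$$
(\CU_x^*\otimes\CU^*)/\CO_X\kappa\longrightarrow\Phi(\CE_x).
$$
The section $\kappa$ vanishes only at $x$, so the source and the cone $N_x$ belong to $\mathcal T$. By lemma~\ref{coh}$(iv)$, $N_x$ is supported at $x$. It is nonzero, because $\Phi(\CE_x)$ is not a sheaf: the fibre of its first cohomology sheaf at $x$ is
$$
H^1(C,\CE_x\otimes\CE_x)=\Hom(\CE_x,\CE_x^*\otimes\omega_C)^*=\Hom(\CE_x,\CE_x)^*\ne0.
$$
Now let $F\in{}^\perp\mathcal T$. Then $\RCHom(F,N_x)=0$, so $\RHom(F\lotimes\CO_x,N_x)=0$. But $F\lotimes\CO_x$ is a sum of shifts of $\CO_x$, and $\RHom(\CO_x,N_x)\ne0$. Hence $F\lotimes\CO_x=0$ for all $x$, and $F=0$.
\end{proof}

\begin{theorem}\label{sodsegre}
Let $X$ be of Segre type, and let $\CP$ be the thick subcategory generated by $\CR$. Assume that $X$ is special or that $k$ has characteristic $0$. Then there is a fully faithful functor $\Phi:\D^b(C)\to\D^b(X)$ such that
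$$\D^b(X)=\langle\CU,\CO_X,\CP,\Phi(\D^b(C))\rangle.$$
If $X$ is special, then $\HE$ is the pullback of a vector bundle $\CE$ on $X\times C$, which is the kernel of $\Phi$.
\end{theorem}
\begin{proof}
We have $\D^b(Y)=\langle\sigma^*\D^b(\PP^3),\CA\rangle$ with $\CA\cong\D^b(C)$. For special $X$ this is Orlov's blowup formula \cite{O}. In characteristic $0$ it follows from duality for projective bundles \cite[Corollary 8.3]{K3}. That result says that if a pencil of sections of a globally generated bundle of rank $3$ defines $Y$ and $C$ of expected dimensions as in (\ref{segre}), then the orthogonal to the category of the base in $\D^b(Y)$ is $\D^b(C)$. Here the bundle is $\CO(1)\oplus\CO(2)^{\oplus2}$.

Since $\omega_Y=\CO(-H)$, an exceptional bundle can be moved from the left end of a decomposition to the right end at the cost of a twist by $H$. We obtain
\begin{align*}
\D^b(Y)&=\langle\CO(-h),\Omega^2(2h),\CO,\CO(h),\CA\rangle\\
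&=\langle\Omega^2(2h),\CO,\CA_1,\CO(h),\CO(R)\rangle\\
&=\langle\CO(-R),\Omega^2(2h),\CO,\CO(R),\CA_2\rangle\\
&=\langle\pi^*\CU,\CO(-R),\CO,\CO(R),\CA_2\rangle.
\end{align*}
The first line uses a mutation of Beilinson's collection. In the second, $\CA_1$ is the left mutation of $\CA$ through $\CO(h)$. For the third we transpose $\CO(h)$ and $\CO(R)$, which are orthogonal by lemma~\ref{node}$(iii)$, move $\CO(h)$ to the left end, and let $\CA_2$ be the right mutation of $\CA_1$ through $\CO(R)$. For the fourth, lemma~\ref{node}$(iii)$ gives $\RHom(\CO(-R),\Omega^2(2h))=k^2[-1]$. The extension in lemma~\ref{ext} is the universal one: otherwise $\CO(-R)$ would be a summand of $\pi^*\CU$, which is trivial on $\ell$. So $\pi^*\CU$ is the left mutation of $\Omega^2(2h)$.

The Koszul complex
\begin{equation}\label{kosz}
0\to\CO(-R)\to\CO^{\oplus2}\to\CO(R)\to\CO_\ell(-1)\to0
\end{equation}
shows that $\RHom(F,\CO_\ell(-1))=0$ for $F\in\CA_2$. The same then holds for the cone of $\pi^*\pi_*F\to F$. This cone is bounded above and killed by $\pi_*$. Since $\pi$ contracts a $(-1,-1)$-curve, its cohomology sheaves are sums of copies of $\CO_\ell(-1)$. So the cone is zero, and
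$$\RHom(\pi_*F,\pi_*G)=\RHom(F,G)\qquad\text{for } F\in\CA_2,\ G\in\D^b(Y).$$
Hence $\pi_*$ is fully faithful on $\CA_2$, and its image is left orthogonal to $\CU$, $\CO_X$ and $\CR$. The pair $(\CU,\CO_X)$ is exceptional because its pullback is, and $\CR$ is left orthogonal to it because $\pi^!=\pi^*$ on vector bundles. Any $G\in\D^b(X)$ is a summand of the pushforward of a truncation of $\pi^*G$. Also $\pi_*\CO(-R)\in\langle\CO_X,\CR\rangle$ by (\ref{kosz}). So the four subcategories generate $\D^b(X)$.

Let $X$ be special. Then $\CA$ is embedded by the kernel $\CO_D\otimes(\CO(h)\boxtimes\eta)$. As $q_*\CJ=0$, its mutation $\CA_1$ is embedded by $\CJ\otimes(\CO(h)\boxtimes\eta)$. For a fibre $D_y$ of $D$ we have $R\cdot D_y=H\cdot D_y=1$, so lemma~\ref{node}$(iii)$ and Serre duality give $\RHom(\CJ_y(h),\CO(R))=k[-1]$. The restriction of (\ref{serre}) to $Y\times y$ does not split, since $\HE_y$ is locally free. Hence $\RHom(\HE_y,\CO(R))=0$ for all $y$, and $\CA_2$ is embedded by the kernel $\HE$. In particular $\RHom(\HE_y,\CO_\ell(-1))=0$, so $\HE_y$ is trivial on $\ell$. By the theorem on formal functions $\HE$ descends to $X\times C$.
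\end{proof}

\section{Terminal threefolds}

\begin{theorem}\label{terminal}
A complex $V_{12}$ threefold $X$ with terminal singularities is of spinor type or of Segre type, and its dual curve is reduced with planar singularities. Thus $\D^b(X)$ is described by theorem~$\ref{sodspin}$ or by theorem~$\ref{sodsegre}$.
\end{theorem}

Terminal Gorenstein threefold singularities are isolated hypersurface singularities. By \cite[\S4]{P} the class $H=-K_X$ is very ample and $X\subset\PP^8$ is an intersection of quadrics. Choose very general linear sections $\Gamma\subset S\subset X$, a canonical curve and a $K3$ surface. By Kodaira vanishing $X$ is arithmetically Cohen--Macaulay. So $H^0(\CI_X(2))=H^0(\CI_\Gamma(2))$, the curve $\Gamma$ is not trigonal, and these ten quadrics generate both ideals. By lemma~\ref{sing} it suffices to present $X$ as in (\ref{spin}) or (\ref{segre}). This is done in the three lemmas below. The first follows the extension argument of Mukai, as used in \cite{BKM}.

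\begin{lemma}
If $\Gamma$ has no $g^1_4$, then $X\cong\Sigma_+\cap\PP(A)$.
\end{lemma}
\begin{proof}
By theorem~\ref{mukai}, $\Gamma=\Sigma_+\cap\PP^6$ and $H^0(\CI_X(2))=V$. Define $\CU\subset V\otimes\CO_X$ by (\ref{defu}). Then $Q$ gives a section of $S^2\CU^*$ vanishing on $\Gamma$. By Bott's theorem $S^2\CU_+^*(-j)$ has no cohomology in degrees below $10$ for $j\ge1$. By the Koszul resolution, $S^2\CU^*(-j)$ has no sections on $\Gamma$ for $j\ge1$, hence none on $S$ and on $X$. So our section is zero, and $\CU$ defines a morphism $X\to\Sigma_+$ extending the embedding of $\Gamma$.

Since $\det\CU^*=\CO(2H)$, the pullback of $\CO(1)$ is $\CO(H)$. So the morphism is finite and induced by a linear map $H^0(\CO(H))^*\to\sS_+$. Let $A$ be its image. The scheme $\Sigma_+\cap\PP(A)$ meets $\PP^6$ in a curve, so its dimension is at most $\dim A-6$. Thus $\dim A=9$, and $X$ embeds in the Cohen--Macaulay threefold $\Sigma_+\cap\PP(A)$. Both have degree $12$, so they coincide.
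\end{proof}

\begin{lemma}\label{scroll}
If $\Gamma$ has a $g^1_4$, then $X$ lies on a rational normal scroll $W$ of dimension $5$ and degree $4$, whose rulings cut elliptic quartic curves on $S$. The vertex $\Pi$ of $W$ meets $X$ in a nonempty finite set. At its points the four remaining quadrics through $X$ have independent differentials.
\end{lemma}
\begin{proof}
The Clifford index of $\Gamma$ is $2$, less than the generic one. By the theorem of Green and Lazarsfeld in the form \cite[Lemma 8.3]{Kn}, it is computed by a smooth curve $G\subset S$ with $G\cdot H=G^2+4$ and $0\le G^2\le4$, where $G^2=4$ only if $H\sim2G$. So $G^2\in\{0,2\}$. Put $G'=H-G$. We have $H^1(S,\CO(G))=0$ and $h^0(\CO_\Gamma(G))=G^2/2+2=h^0(\CO_S(G))$, whence $H^1(S,\CO(G'))=0$. Restricting to $\Gamma$ and using induction, we see that $G+jH$ and $G'+jH$ have no $H^1$ for $j\ge0$. By Serre duality, $G-jH$ and $G'-jH$ have none for $j\ge1$.

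Since $\omega_X(H)$ is globally generated, the Noether--Lefschetz theorem of \cite{RS} gives $\Cl X\cong\Pic S$. Let $F$ be the reflexive sheaf on $X$ extending $\CO_S(G)$ or $\CO_S(G')$. The maps $H^1(F(-j-1))\to H^1(F(-j))$ are onto for $j\ge1$, and these groups vanish for $j\gg0$. So $H^0(X,F)=H^0(S,F_{|S})$. Multiplication of sections of $G$ and $G'$ gives a matrix $(m_{ij})$ of linear forms on $\PP^8$ whose $2\times2$ minors vanish on $X$. Its size is $2\times4$ if $G^2=0$ and $3\times3$ if $G^2=2$. In any bases the entries of a row, and those of a column, are linearly independent.

The class $G$ is not Cartier on $X$, as its degree is $4$ or $6$. At a point $x$ where it is not Cartier all $m_{ij}$ vanish. If the minors span a space of dimension $n$, then $4\ge\dim T_xX\ge8-(10-n)$, so $n\le6$.

Suppose the size is $3\times3$. Linear relations between the nine minors are $3\times3$ matrices, and they form a space of dimension at least $3$. So there is a relation of rank $1$ or $2$. In suitable bases it reads $m_{11}m_{22}=m_{12}m_{21}$, which contradicts unique factorization, or
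$$m_{11}(m_{22}-m_{33})-m_{12}m_{21}+m_{13}m_{31}=0.$$
This is a linear syzygy between independent linear forms. So $m_{21}$ and $m_{31}$ lie in the span of the first row, and the first row and column span the same space. Then $|G|$ and $|G'|$ have the same moving part on $S$. As $|G|$ is base point free and $G\cdot H=G'\cdot H$, we get $H\sim2G$, which is false.

So the size is $2\times4$. The six minors are independent and define a scroll \cite{EH}, whose vertex is the common zero locus of the entries. At every point of $X\cap\Pi$ we have $\dim T_xX\ge4$. So these points are singular and equality holds, which gives the remaining claims.
\end{proof}

We finish by Schreyer's method \cite{S} of resolving along the rulings.

\begin{lemma}
If $\Gamma$ has a $g^1_4$, then $X$ is given by a matrix $\phi$ as in $(\ref{segre})$.
\end{lemma}
\begin{proof}
The scroll $W$ is the image of a $\PP^4$-bundle over $\PP^1$ with fibre class $R$ and fibre coordinates $x_i\in H^0(\CO(H-e_iR))$, where $e_1\ge\dots\ge e_5\ge0$ and $\sum e_i=4$. The vertex is given by $x_i=0$ for $e_i>0$. Let $\CG$ be the bundle on $\PP^1$ of fibrewise quadrics containing the strict transform of $X$. A general fibre of this transform is a nondegenerate surface in $\PP^4$ with an elliptic quartic as a hyperplane section. So $\CG$ has rank at most $2$. The space $H^0(\CG)=H^0(\CI_X(2))/H^0(\CI_W(2))$ has dimension $4$ and cuts out $X$ in $W$. Hence $\CG=\CO(b_1)\oplus\CO(b_2)$ with $(b_1,b_2)=(1,1)$ or $(2,0)$. Let $f_i\in H^0(\CO(2H-b_iR))$ be the corresponding equations. If $b_i>0$, the quadrics coming from $f_i$ vanish on $\Pi$.

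In case $(1,1)$ we get $\Pi\subset X$. So $\Pi$ is a point and $W$ is the cone over $\PP^1\times\PP^3$. Then $f_i=zl_i(w)+s_1q_{i1}+s_2q_{i2}$, and the linear forms $l_1,l_2$ are independent by lemma~\ref{scroll}. This is the required presentation.

In case $(2,0)$ the finite set $X\cap\Pi$ is a quadric in $\Pi$, so $\dim\Pi\le1$. The quadrics coming from $f_1$ have nonzero differentials there. So $f_1$ contains a monomial $x_ix_j$ with $e_j=0$, and then $e_i\ge2$. Hence $(e_i)=(2,1,1,0,0)$ and
$$f_1=x_1\lambda-u_1u_2,\qquad u_1,u_2\in\C x_2+\C x_3,$$
where $\lambda$ is a linear form on $\PP^8$ with no zeros on $X\cap\Pi$. If $u_1,u_2$ are dependent, then in each ruling the locus $x_1=\lambda=u_1=u_2=f_2=0$ is nonempty. It misses $\Pi$ and consists of singular points of $X$. This is impossible, as the singularities are isolated. If they are independent, then at each point of $X\setminus\Pi$ one of $x_1,u_1,u_2$ is nonzero. The equation $f_1=0$ then shows that $G_i=\{u_i=\lambda=0\}$, $i=1,2$, are Cartier divisors on $X$, with sum $\{\lambda=0\}$. Both meet every ruling, so both are nonzero. This contradicts $\Pic X=\ZZ H$.
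\end{proof}

\section{Families}

Let $\FF$ be the stack over $\ZZ$ of flat proper finitely presented morphisms whose geometric fibres are smooth or special $V_{12}$ threefolds.

\begin{proposition}\label{stack}
The stack $\FF$ is algebraic, irreducible and smooth over $\ZZ$. Special threefolds form a divisor $\FF_0$, smooth over $\ZZ$. \'Etale locally near a node the universal family is $\det m=t$, where $m$ is a $2\times2$ matrix of coordinates and $t$ is an equation of $\FF_0$.
\end{proposition}
\begin{proof}
Let $\FG$ be the algebraic stack of reduced local complete intersection threefolds with ample anticanonical class. We first show that $H^2(T_X)=0$ for $X$ in $\FF$. If $X$ is smooth, then $\CN_{X/\PP^8}=\CU(2)$ has no $H^1$ by lemma~\ref{bott} and the Koszul resolution. Also $H^2(T_{\PP^8|X})=0$ by the Euler sequence, and the claim follows.

If $X$ is special, then $T_{Y|\ell}=\CO(2)\oplus\CO(-1)^{\oplus2}$, so $\pi_*T_Y=T_X$. For the blowup $Y$ we have $H^2(T_Y)=H^1(\CN_{C/\PP^3})$, and the Kodaira--Spencer map
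\begin{equation}\label{ks}
H^0(\CN_{C/\PP^3})\to H^1(T_Y)=H^1(T_X)
\end{equation}
is onto. The space $H^1(\CN_{C/\PP^3})=H^1(\CExt^1(\CI_C,\CI_C))$ is a subquotient of $\Ext^2(\CI_C,\CI_C)$, which is zero by (\ref{hb}).

So $\FG$ is smooth over $\ZZ$ at $X$, and for special $X$ it maps smoothly to the deformation space of the node. Near such $X$ the singular threefolds form a smooth divisor $\FG_0=\{t=0\}$ with relative tangent space $H^1(T_X)$. Let $\Hilb$ be the scheme of smooth nondegenerate curves in $\PP^3_\ZZ$ of degree $8$ and genus $7$ without $g^2_6$. These are the curves of lemma~\ref{tetra}, so $\Hilb$ is smooth over $\ZZ$. By lemma~\ref{node}$(ii)$ the anticanonical images of their blowups form a flat family. The resulting map $\Hilb\to\FG_0$ is smooth by (\ref{ks}). Hence all singular threefolds near $X$ are special.

It remains to check that the smooth threefolds near a point $X$ of $\FF$ have Picard group $\ZZ H$. In a smooth proper family with $H^1(\CO)=H^2(\CO)=0$ the Picard group of geometric fibres is locally constant. So it suffices to consider a smoothing of a special $X$ over a discrete valuation ring. Its total space is a local complete intersection, regular outside codimension $4$. Hence it is locally factorial \cite[XI, 3.14]{SGA}, and the same holds after any finite extension of the ring. So every line bundle on the generic fibre extends. It is a power of $\omega$ on $X$, hence everywhere, since $H^1(\CO_X)=0$. Thus $\FF$ is open in $\FG$.

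Smooth linear sections (\ref{spin}) are $V_{12}$ threefolds, by the Lefschetz theorem in characteristic $0$ and local constancy. So by theorem~\ref{mukai} the dense substack $\FF\setminus\FF_0$ is the image of an open subset of $\Gr(9,16)_\ZZ$, and $\FF$ is irreducible.
\end{proof}

For a family $f:X\to B$ in $\FF$ let $B_0\subset B$ be the preimage of $\FF_0$. Put $X_0=X\times_BB_0$ and let $Z\subset X_0$ be the section of nodes. Formula (\ref{defu}), applied to the relative anticanonical embedding, defines a vector bundle $\CU$ on $X$. It commutes with base change, by lemma~\ref{node}$(ii)$ and its analogue for spinor type.

\begin{lemma}\label{twisted}
The sheaves $\CR$ on the fibres form a $B_0$-flat sheaf $\CR$ on $X_0$, twisted by a $2$-torsion class $\beta$ in the Brauer group of $B_0$. We have $\CHom(\CR,\CR)=\CO_{X_0}$, $\CExt^1(\CR,\CR)=0$, and $\CExt^2(\CR,\CR)$ is a line bundle on $Z$.
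\end{lemma}
\begin{proof}
For the cokernel of $m$ on $\{\det m=0\}$ over any ring these formulas follow from its $2$-periodic resolution. So $\Ext^1(\CR,\CR)=0$ on a fibre, both locally and globally. It is enough to construct $\CR$ over $\FF_0$. Over the smooth cover $\Hilb$ we have the flat family $\pi_*\CO(R)$. It defines a section of the relative moduli space of simple sheaves, along which this space is unramified. By corollary~\ref{special} the section descends to $\FF_0$, and this gives a twisted sheaf. Its pushforward is a twisted bundle of rank $2$ by lemma~\ref{node}$(iii)$, so $\beta$ is $2$-torsion. By local rigidity $\CR$ is the cokernel of $m$ or of its transpose formally near a point of $Z$, and the formulas follow.
\end{proof}

\begin{proposition}\label{curve}
There are a smooth proper curve $C\to B$ and a vector bundle $\CE$ on $X\times_BC$, functorial in $X/B$. On geometric fibres they are the dual curve and the kernel of section $5$, the latter up to a line bundle on the curve.
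\end{proposition}
\begin{proof}
Our construction will commute with base change, so we may assume that $B$ is smooth over $\FF$ and of finite type over $\ZZ$. The bundles $\CE_y$ have determinant $\CO(H)$ and are slope stable. On a smooth fibre this holds as $H^0(\CE_y(-H))=0$. On a special fibre the degree of a rank $1$ subsheaf is divisible by $4$, and it is less than $8$ by (\ref{serre}). So they are points of the relative moduli scheme $M$ of stable sheaves with their Hilbert polynomials, which is quasiprojective over $B$ \cite{L}. Let $C\subset M$ be the set of these points.

A stable bundle $F$ on a geometric fibre belongs to $C$ if and only if $\dim\Ext^1(F,F)\le1$ and $F$ is left orthogonal to $\CU$, to $\CO$ and, on a special fibre, to $\CR$. Indeed, by section 5 orthogonality means that $F=\Phi(G)$, where $G$ is a simple object on a smooth curve of genus~$7$. It is a shift of a skyscraper or of a vector bundle, and in the second case $\dim\Ext^1(G,G)\ge7$. These conditions are open, the last one by lemma~\ref{twisted} and because $B_0$ is closed. So $C$ is an open subscheme of $M$.

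Since $\Ext^i(\CE_y,\CE_{y'})=\Ext^i(\CO_y,\CO_{y'})$, the scheme $C$ is smooth over $B$, and the dual curves map to its geometric fibres bijectively and isomorphically on tangent spaces. A smooth surjective separated morphism of finite type with proper geometrically connected fibres is proper \cite[15.7.10]{EGA}.

Let $\CE'$ be the twisted universal bundle. We have $\chi(\CE_y\otimes\CU)=1$ on smooth fibres by lemma~\ref{coh}, hence on all fibres. So $\CE=\CE'\otimes q^*(\det q_*(\CE'\otimes\CU))^{-1}$ is untwisted and independent of choices.
\end{proof}

\begin{theorem}\label{main}
Let $B$ be a noetherian scheme and $f:X\to B$ a flat proper morphism whose geometric fibres are smooth or special $V_{12}$ threefolds. Then the functor $\Phi:\D^b(C)\to\D^b(X)$ with kernel $\CE$ is fully faithful, and there is a $B$-linear semiorthogonal decomposition
$$
\D^b(X)=\big\langle\CU\otimes f^*\D^b(B),\ f^*\D^b(B),\ \CP,\ \Phi(\D^b(C))\big\rangle.
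$$
All objects of $\CP$ are supported on $X_0$. If $B_0$ is a Cartier divisor in $B$, then $\CP\cong\D^b(B_0,\beta)$.
\end{theorem}
\begin{proof}
The functors $\CU\otimes f^*$, $f^*$ and $\Phi$ have locally free kernels, and $X$ and $C$ are flat, proper and Gorenstein over $B$. So these functors have both adjoints. The units of adjunction, and the compositions that express semiorthogonality, are given by perfect kernels on $B$, $C$ and $C\times_BC$ and morphisms between them, all compatible with base change. Hence full faithfulness and semiorthogonality can be checked on geometric fibres, where they hold by section 5. We obtain the decomposition with
$$
\CP=\{F\mid f_*(F\otimes\omega_{X/B})=f_*(F\otimes\CU^*\otimes\omega_{X/B})=0,\ \Phi^!F=0\}.
$$
For $F\in\CP$ the derived restriction $F_b$ to a geometric fibre is right orthogonal to $\CO(H)$, $\CU(H)$ and $\Phi(\D^b(C_b))$. By section 5 and Serre duality these generate $\D^b(X_b)$, together with $\CR_b$ if $X_b$ is special. So $F_b=0$ for smooth $X_b$, and for special $X_b$
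\begin{equation}\label{crit}
\RHom(\CR_b,F_b)=0\quad\Longrightarrow\quad F_b=0.
\end{equation}

Let $B_0$ be a Cartier divisor and $i:X_0\to X$ the embedding. Define $\Theta(G)=i_*(\CR\lotimes f^*G)$ for $G\in\D^b(B_0,\beta)$. By theorem~\ref{sodsegre} and the projection formula its image lies in $\CP$. That $\Theta$ and its right adjoint $\Theta^!$ are mutually inverse equivalences between $\D^b(B_0,\beta)$ and $\CP$ can be checked \'etale locally on $B$. So assume that $B$ is affine, $B_0=\{t=0\}$ and $\beta$ is trivial.

The sheaf $P=i_*\CR$ has projective dimension $1$ on $X$: near $Z$ it is the cokernel of a matrix with determinant $t$. The triangle $\CR[1]\to i^*P\to\CR$ and lemma~\ref{twisted} give an exact sequence
$$
0\to\CExt^1_X(P,P)\to\CO_{X_0}\to\CExt^2_{X_0}(\CR,\CR)\to0.
$$
So $\CExt^1_X(P,P)$ is the ideal of $Z$ in $X_0$. Its pushforward to $B$ vanishes, because $f_*\CO_{X_0}=\CO_{B_0}=f_*\CO_Z$. Hence $f_*\RCHom(P,P)=\CO_{B_0}$. Thus $\Theta$ takes the compact generator $\CO_{B_0}$ to a compact object with the same derived endomorphisms. So it is fully faithful on quasicoherent complexes. Its adjoint $\Theta^!F=f_*\RCHom(P,F)$ preserves $\D^b$, as $P$ is perfect.

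It remains to show that $F\in\CP$ is zero if $\Theta^!F=0$. On a special fibre we then have $\RHom(P_b,F_b)=0$. The complex $P_b$ has two cohomology sheaves and fits in a triangle
$$\CR_b[1]\to P_b\to\CR_b\xrightarrow{\ \theta\ }\CR_b[2].$$
So all maps in the sequence $\CR_b\to\CR_b[2]\to\CR_b[4]\to\cdots$ given by $\theta$ become isomorphisms under $\RHom(-,F_b)$. The homotopy colimit of this sequence is zero. Hence $\RHom(\CR_b,F_b)=0$, and (\ref{crit}) finishes the proof.
\end{proof}

\section{Application: the moduli stack}

Let $\FM_7^\circ\subset\FM_7$ be the open substack over $\ZZ$ of smooth curves of genus $7$ without $g^2_6$. Proposition~\ref{curve} gives a morphism $\gamma:\FF\to\FM_7$. A curve of genus $7$ with a $g^2_6$ has a $g^1_4$, since the net does not embed it as a smooth plane sextic. So by theorem~\ref{mukai} and lemmas~\ref{sing} and~\ref{tetra} the image of $\gamma$ is $\FM_7^\circ$, and $X$ is special if and only if $C$ has a $g^1_4$.

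\begin{lemma}\label{torelli}
For $X$, $X'$ in $\FF$ over an algebraically closed field, the map $\Isom(X,X')\to\Isom(C,C')$ is a bijection of sets, and $H^0(T_X)=0$.
\end{lemma}
\begin{proof}
For special threefolds the first claim is corollary~\ref{special}. A vector field on $Y$ comes from one on $\PP^3$ tangent to $C$. It vanishes on the nondegenerate curve $C$, hence is zero.

Let $X$ and $X'$ be smooth. An isomorphism of the threefolds, or of the curves, is projective. So it induces a map $g:V\to V$ of the spaces of quadrics, well defined up to a scalar, which matches the tautological subspaces. By lemma~\ref{simple}, $g$ multiplies $Q$ by a scalar and is determined up to a scalar by the last property. So both sets consist of the projective similitudes that preserve $\Sigma_+$ and take $\PP(A)$ to $\PP(A')$. This identification is the one given by $\gamma$, since $g$ takes $\CE_y$ to $\CE'_{gy}$.

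In the same way a vector field on $X$ gives an endomorphism $g$ of $V$ such that the subspaces $(1+\varepsilon g)\CU_x$ are isotropic over $k[\varepsilon]/\varepsilon^2$. By lemma~\ref{simple}, $1+\varepsilon g$ is a similitude. It preserves $\PP(A)$, hence $C$, and acts trivially on $C$ because $H^0(T_C)=0$. By lemma~\ref{simple} again $g$ is a scalar, so the vector field is zero.
\end{proof}

Bijectivity on points does not yet exclude ramification of $\gamma$ along $\FF_0$. For this we use the universal bundle.

\begin{lemma}\label{separated}
The stack $\FF$ is separated.
\end{lemma}
\begin{proof}
Let $X$ and $X'$ be families over a discrete valuation ring with algebraically closed residue field. We must extend a given isomorphism of their generic fibres. The induced isomorphism of curves extends, since $\FM_7$ is separated. By lemma~\ref{torelli} we can identify the closed fibres of $X$ and $X'$ compatibly with their curves, and hence with their universal bundles.

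For every point $(x,x')$ in the closure of the graph of the generic isomorphism we have $\Hom(\CE'_{x'},\CE_x)\ne0$ by semicontinuity. The closure surjects onto $X$, so by lemma~\ref{homs} it contains the diagonal of the closed fibre. Therefore the birational map $X\dashrightarrow X'$ is an isomorphism in codimension $1$. Both schemes are normal with relatively ample anticanonical class, so it is an isomorphism.
\end{proof}

\begin{theorem}\label{moduli}
The morphism $\gamma:\FF\to\FM_7^\circ$ is an isomorphism of stacks over $\ZZ$. It takes $\FF_0$ to the tetragonal divisor.
\end{theorem}
\begin{proof}
By lemma~\ref{torelli} the stack $\FF$ is Deligne--Mumford, and $\gamma$ is representable and universally injective. It is surjective, and separated by lemma~\ref{separated}. Both stacks are irreducible and smooth over $\ZZ$. Their generic points have characteristic zero, so $\gamma$ is birational. By Zariski's main theorem it is an isomorphism.
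\end{proof}

\begin{corollary}
A smooth $V_{12}$ threefold over the fraction field of a discrete valuation ring has a model in $\FF$ if and only if its dual curve has good reduction without $g^2_6$. This model is unique. It is smooth if and only if the reduction of the curve has no $g^1_4$. Both conditions on linear series are taken over the algebraic closure of the residue field.
\end{corollary}

\begin{thebibliography}{IKTT}

\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`\i, {\em Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[EGH]{EGH} D.~Eisenbud, M.~Green, J.~Harris, {\em Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. 33 (1996).

\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, {\em On varieties of minimal degree (a centennial account)}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem[EGA]{EGA} A.~Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

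\bibitem[SGA2]{SGA} A.~Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[IM]{IM} A.~Iliev, D.~Markushevich, {\em Elliptic curves and rank-2 vector bundles on the prime Fano threefold of genus 7}, Adv. Geom. 4 (2004).

\bibitem[IKTT]{IKTT} T.~Ito, A.~Kanemitsu, T.~Takamatsu, Y.~Tanaka, {\em Arithmetic finiteness of Mukai varieties of genus~7}, arXiv:2409.20046.

\bibitem[KT]{KT} A.~Kanemitsu, H.~Tanaka, {\em Prime Fano threefolds in positive characteristic}, arXiv:2608.21263.

\bibitem[Kn]{Kn} A.~L.~Knutsen, {\em On $k$th-order embeddings of K3 surfaces and Enriques surfaces}, Manuscripta Math. 104 (2001).

\bibitem[K1]{K1} A.~Kuznetsov, {\em Derived category of $V_{12}$ Fano threefolds}, arXiv:math/0310008.

\bibitem[K2]{K2} A.~Kuznetsov, {\em Hyperplane sections and derived categories}, Izv. Math. 70 (2006).

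\bibitem[K3]{K3} A.~Kuznetsov, {\em Homological projective duality}, Publ. Math. IH\'ES 105 (2007).

\bibitem[K4]{K4} A.~Kuznetsov, {\em Derived categories of families of Fano threefolds}, arXiv:2202.12345.

\bibitem[KP]{KP} A.~Kuznetsov, Yu.~Prokhorov, {\em One-nodal Fano threefolds with Picard number one}, arXiv:2312.13782.

\bibitem[KS1]{KS1} A.~Kuznetsov, E.~Shinder, {\em Categorical absorptions of singularities and degenerations}, arXiv:2207.06477.

\bibitem[KS2]{KS2} A.~Kuznetsov, E.~Shinder, {\em Derived categories of Fano threefolds and degenerations}, arXiv:2305.17213.

\bibitem[L]{L} A.~Langer, {\em Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).

\bibitem[Mu1]{Mu1} S.~Mukai, {\em Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989).

\bibitem[Mu2]{Mu2} S.~Mukai, {\em Curves and symmetric spaces, I}, Amer. J. Math. 117 (1995).

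\bibitem[Mu3]{Mu3} S.~Mukai, {\em Non-abelian Brill--Noether theory and Fano 3-folds}, arXiv:alg-geom/9704015.

\bibitem[O]{O} D.~Orlov, {\em Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).

\bibitem[P]{P} Yu.~Prokhorov, {\em Rationality of Fano threefolds with terminal Gorenstein singularities, I}, arXiv:1907.05678.

\bibitem[RS]{RS} G.~V.~Ravindra, V.~Srinivas, {\em The Noether--Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009).

\bibitem[S]{S} F.-O.~Schreyer, {\em Syzygies of canonical curves and special linear series}, Math. Ann. 275 (1986).

\end{thebibliography}

\end{document}
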